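\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Result}
\begin{document}

\begin{center}
{\large\bf Exact Global Stability Condition\\
for Generalized Optimal Velocity Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\begin{center}
{\bf Abstract}
\end{center}
Optimal velocity models on a circuit are studied for disturbances of arbitrary size. Each driver responds to a weighted sum of optimal velocities $V$ and, with gain $\kappa\ge0$, to the same weighted sum of velocity differences. For the next-nearest-neighbor model with sensitivity $a$ and weight $0\le p<\frac12$, it is proved that every solution on every circuit tends to the homogeneous flow if and only if $\max V'\le\frac a2(1+2p)+\kappa$. The linear threshold found by Sawada for $\kappa=0$ is thus the exact global one. The exact condition is also obtained for each fixed number of cars and for any interaction range. For arbitrary real weights, linear stability at all densities is shown to imply global stability whenever $\kappa\le\max V'$. This range is optimal: for every larger $\kappa$ we construct a model which is linearly stable at all densities and yet carries a permanent density wave.

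\newpage
\section{Introduction}

In the optimal velocity (OV) model of Bando et al.\cite{ov}, congestion arises from an instability of the homogeneous flow. Many extensions have been designed to suppress it. They let the driver use the headway of the preceding car\cite{nagatani}, the headways of many cars\cite{lenz,hns,wilson}, or velocity differences\cite{fvd,xie}. For the first of these, Sawada\cite{sawada} treated all wavelengths and obtained the linear stability condition
\begin{equation}\label{sawada}
V'(b)<\frac a2(1+2p),\qquad p\le\frac12,
\end{equation}
where $b$ is the mean headway and $p$ is the weight of the preceding car's headway.

A linear condition says nothing about a large disturbance, and congestion can coexist with a linearly stable flow\cite{ks,gasser}. The nonlinear theory on a circuit includes expansions near the critical point\cite{ks,nagatani}, Hopf bifurcation\cite{gasser}, estimates of the region of attraction\cite{gisolo}, and the construction of stop-and-go waves for steep $V$\cite{ikeda}. Global convergence has been proved for specially designed cruise controllers\cite{ktp}. Cao, Gong and Keimer\cite{cao} proved it, under parameter restrictions, for a Bando--follow-the-leader platoon behind a leader of constant speed. We know of no exact global stability condition for the above extensions on a circuit, where a disturbance returns to the car which caused it.

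Our aim is to find this condition. We ask whether linear stability at every density forces all solutions to become homogeneous. In control theory this type of statement is called the Kalman conjecture\cite{kalman}, and it is false in general\cite{barabanov}. We prove that it holds for the generalized OV model with any number of cars and any weights. When velocity differences are added with gain $\kappa$, it holds in this generality exactly when $\kappa\le\max V'$. For the usual decreasing weights it holds for all $\kappa$.

The proof uses the multiplier method of Brockett and Willems, O'Shea, and Zames and Falb\cite{mult}. The new point is a single multiplier which works for all stable Fourier modes up to the stability boundary. The counterexample follows the idea that obstructions to multipliers at harmonic frequencies\cite{heath} lead to periodic solutions, which Seiler and Carrasco\cite{seiler} carried out in discrete time.

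Section 2 sets up the model and its linear theory. Section 3 derives the global stability condition (Results 1 and 2). Section 4 evaluates it for the next-nearest-neighbor model (Result 3) and treats the end point $p=\frac12$. Section 5 constructs the counterexample (Result 4).

\section{Model and Linear Stability}

We study $N\ge2$ cars with positions $x_n$, where $x_{n+N}=x_n+L$, and headways $h_n=x_{n+1}-x_n$. They obey
\begin{equation}\label{model}
\ddot x_n=a\Big(\sum_jw_jV(h_{n+j})-\dot x_n\Big)+\kappa\sum_jw_j\dot h_{n+j},
\end{equation}
with $a>0$ and $\kappa\ge0$. The weights $w_j$ are finitely many real numbers with sum $1$. Negative $j$, which means looking backward, is allowed. The model of Ref.\cite{sawada} is $w_0=1-p$, $w_1=p$, $\kappa=0$.

Throughout, $V\in C^2(\mathbb R)$ is bounded, $V'>0$, and $V'$ attains its maximum $K$. The standard example, with $K=1$, is
\begin{equation}\label{tanh}
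V(h)=\tanh(h-2)+\tanh2 .
\end{equation}
No ordering of the cars is imposed, so the headways and their mean $b=L/N$ may be any real numbers. Solutions exist for all time because the right hand side is globally Lipschitz. We say that a solution \emph{tends to the homogeneous flow} if $h_n\to b$ and $\dot x_n\to V(b)$ for all $n$.

With $V$ acting componentwise, the vector of headways satisfies
\begin{equation}\label{headway}
\ddot h+a\dot h+\Lambda\big(aV(h)+\kappa\dot h\big)=0,\qquad
(\Lambda q)_n=\sum_jw_j(q_{n+j}-q_{n+j+1}).
\end{equation}
Conversely, a solution of eq.(\ref{headway}) with $\sum h_n\equiv L$ gives a solution of eq.(\ref{model}), by integrating the equation of one car. The matrix $\Lambda$ is circulant. Its orthogonal eigenvectors are $e^{i\alpha_kn}$, $\alpha_k=2\pi k/N$, with eigenvalues
\begin{equation}\label{lambda}
\lambda_k=(1-e^{i\alpha_k})\sum_jw_je^{ij\alpha_k}.
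\end{equation}
Linearization at $h_n=b$, with $f=V'(b)$, gives the characteristic equation
\begin{equation}\label{char}
s^2+(a+\kappa\lambda_k)s+af\lambda_k=0 .
\end{equation}
The flow is \emph{linearly stable} if all roots have $\re s<0$ for $k=1,\dots,N-1$.

If $s',s''$ are the roots of $s^2+A_1s+A_0$, then
\[
\re A_1\,\re(A_1\bar A_0)-(\im A_0)^2=\re s'\,\re s''\,\big|s'+\overline{s''}\big|^2 .
\]
Hence mode $k$ is stable if and only if $a+\kappa\re\lambda_k>0$ and
\begin{equation}\label{hurwitz}
af(\im\lambda_k)^2<(a+\kappa\re\lambda_k)\big(a\re\lambda_k+\kappa|\lambda_k|^2\big).
\end{equation}
In particular, stability at one slope implies stability at all smaller positive slopes.

If $\re\lambda_k>0$, the critical slope of the mode is
\begin{equation}\label{fk}
f^{(k)}=\frac{(a+\kappa\re\lambda_k)(a\re\lambda_k+\kappa|\lambda_k|^2)}{a(\im\lambda_k)^2}
>\kappa+a\re\frac1{\lambda_k}>\kappa ,
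\end{equation}
where a zero denominator means $+\infty$. At $f=f^{(k)}$ one root is imaginary and nonzero, and the other has negative real part. For $f>f^{(k)}$ one root has positive real part.

We call the weights \emph{dissipative} if $\re\lambda_k>0$ for $k=1,\dots,N-1$, and then put
\begin{equation}\label{fN}
f_N=\min_{1\le k\le N-1}f^{(k)} .
\end{equation}
Forward weights with $w_0>w_1\ge w_2\ge\dots\ge0$ are dissipative for every $N$, since for them $\re\lambda_k=\sum_{j\ge1}(w_{j-1}-w_j)(1-\cos j\alpha_k)$.

Linear stability at some slope $f\ge\kappa$ also forces the weights to be dissipative. Indeed, suppose that a stable mode has $\re\lambda_k\le0$. Then $0<a+\kappa\re\lambda_k\le a$, and
\[
a\re\lambda_k+\kappa|\lambda_k|^2=(a+\kappa\re\lambda_k)\re\lambda_k+\kappa(\im\lambda_k)^2\le\kappa(\im\lambda_k)^2 .
\]
Thus eq.(\ref{hurwitz}) requires $f<\kappa$.

\section{Global Stability}

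We turn to the nonlinear equation. Suppose that a finite number $f_*>\kappa$ has the following properties.
\begin{itemize}
\item[(A)] $V(h)-f_*h$ is strictly decreasing.
\item[(B)] For each $k$, either $\lambda_k=0$, or $\re\lambda_k>0$ and $f_*\le f^{(k)}$.
\end{itemize}
We will show that the headways of every solution converge. To do so we estimate one integral in two ways, from below by (A) and from above by (B).

Measure time in units of $1/a$, and put
\[
y=h-b,\quad \varphi(y)=\frac{V(b+y)-V(b)}{f_*},\quad
\beta=\frac\kappa{f_*},\quad B=\frac{f_*}a\Lambda .
\]
Then $0\le\beta<1$, and eq.(\ref{headway}) becomes
\begin{equation}\label{scaled}
\ddot y+(1+\beta B)\dot y=-Bu,\qquad u=\varphi(y).
\end{equation}
By (B), each eigenvalue $\mu=\mu_k$ of $B$ has $\re\mu\ge0$, and
\begin{equation}\label{D}
D(s,\mu)=s^2+(1+\beta\mu)s+\mu
\end{equation}
has no root with $\re s>0$. The function $u$ is bounded and the eigenvalues of $1+\beta B$ have real part at least $1$. Hence $\dot y$ and $\dot u$ are bounded for $t\ge0$.

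We begin with the lower estimate. Put $r=y-u$. By (A) and the boundedness of $\varphi$, the map $y\mapsto y-\varphi(y)$ is an increasing homeomorphism of $\mathbb R$. Therefore $u=\psi(r)$, where $\psi$ is continuous and strictly increasing with $\psi(0)=0$. The function
\[
\Psi(z)=\sum_n\int_0^{z_n}\psi(\theta)\,d\theta
\]
is nonnegative and tends to infinity with $|z|$. Introduce two running averages of $r$,
\begin{equation}\label{filter}
\tau_\pm\dot z_\pm+z_\pm=r,\qquad z_\pm(0)=r(0),\qquad \tau_\pm=1\pm\sqrt{1-\beta},
\end{equation}
where $z_-=r$ if $\beta=0$. Their derivatives are bounded because $\dot r$ is. Let $\xi=\frac12(\dot z_++\dot z_-)$. With the Euclidean inner product,
\begin{equation}\label{lower}
2\langle u,\xi\rangle=\sum_\pm\Big(\frac d{dt}\Psi(z_\pm)+\langle\psi(r)-\psi(z_\pm),\dot z_\pm\rangle\Big).
\end{equation}
The last inner products are nonnegative, since $\psi$ increases and $\tau_\pm\dot z_\pm=r-z_\pm$.

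For the upper estimate, regard $\xi$ as the linear response to $u$ defined by eqs.(\ref{scaled}) and (\ref{filter}). In the mode with eigenvalue $\mu$, the transfer function from $u$ to $\dot r=\dot y-\dot u$ is $-D(s,\mu)/(s+1+\beta\mu)$. The one from $\dot r$ to $\xi$ is
\[
\frac12\sum_\pm\frac1{1+\tau_\pm s}=\frac{s+1}{\beta s^2+2s+1}.
\]
So the transfer function from $u$ to $\xi$ is $-Z$, where
\begin{equation}\label{Z}
Z(s,\mu)=\frac{(s+1)\,D(s,\mu)}{(\beta s^2+2s+1)(s+1+\beta\mu)} .
\end{equation}
We claim that
\begin{equation}\label{positive}
\re Z(i\omega,\mu_k)\ge0\qquad\text{for all real $\omega$ and all $k$.}
\end{equation}

To prove this, put
\begin{equation}\label{Q}
Q(s)=(1+s)(\beta s^2-2s+1).
\end{equation}
The sign of $\re Z(i\omega,\mu)$ is that of
\begin{align}
T(\mu)&=\re\big[Q(i\omega)\,D(i\omega,\mu)\,(1+\beta\bar\mu-i\omega)\big]\notag\\
&=\beta(1+2\omega^2+\beta^2\omega^4)|\mu|^2
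+\big(1+(1+\beta)\omega^2+\beta(2\beta-1)\omega^4\big)\re\mu\notag\\
&\quad+2\omega\big(1+(1+\beta)\omega^2+\beta^2\omega^4\big)\im\mu
+\omega^2(1+\omega^2)(1+\beta\omega^2).\label{T}
\end{align}
Fix $\omega$ and let $\mu$ range over $\mathbb C$. The polynomial $D(\cdot,\mu)$ has the imaginary root $i\sigma$ exactly when $\mu$ equals
\begin{equation}\label{Gamma}
\Gamma(\sigma)=-\frac{i\sigma(1+i\sigma)}{1+i\beta\sigma}
=\frac{(1-\beta)\sigma^2-i\sigma(1+\beta\sigma^2)}{1+\beta^2\sigma^2}.
\end{equation}
Substitution into eq.(\ref{T}) gives the factorization
\begin{align}
T(\Gamma(\sigma))=\frac{(\omega-\sigma)^2}{1+\beta^2\sigma^2}
\Big\{&1+(1+\beta)\omega^2+\beta\sigma^2(1+\beta^2\omega^4)\notag\\
&+\beta\omega^2\big[\omega^2+2(1-\beta)\omega\sigma+2\sigma^2\big]\Big\}.\label{factor}
\end{align}
This is nonnegative, because the quadratic form in square brackets is positive definite. Thus the set $\mathcal U=\{\mu:T(\mu)<0\}$ does not meet the curve $\Gamma$. If $\mathcal U$ is not empty, it is an open disc or a half plane. It is then connected, so the number of roots of $D$ with $\re s>0$ is constant on $\mathcal U$.

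This number is not zero. For $\beta=0$, the set $\mathcal U$ contains large negative real $\mu$, for which $D$ has a positive root. For $\beta>0$, the first line of eq.(\ref{T}) shows that $\mu=-(1+i\omega)/\beta$ lies on the boundary circle of $\mathcal U$. At this point the two roots have the sum $i\omega$. Neither is imaginary, since $\re\mu<0\le\re\Gamma$. Hence one of them has positive real part, and the same holds at nearby points of $\mathcal U$. It follows that no $\mu_k$ lies in $\mathcal U$, which proves eq.(\ref{positive}).

We now return to the time variable. All poles of $Z(\cdot,\mu_k)$ have negative real part. So $Z$ is a polynomial of degree at most one plus the Laplace transform of an exponentially decaying kernel. Given $t_1>1$, take a smooth cutoff $0\le\chi\le1$ which equals $1$ on $[1,t_1]$, vanishes outside $[0,t_1+1]$, and has $|\dot\chi|\le2$. Let $\tilde\xi$ be the response to $\chi u$ with zero initial data. Parseval's identity and eq.(\ref{positive}) give
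\[
\int_0^{t_1+1}\langle\chi u,\tilde\xi\rangle\,dt\le0 .
\]
Since $u$ and $\dot u$ are bounded, $\tilde\xi$ is bounded uniformly in $t_1$. On $[1,t_1]$ the two inputs agree, so $\xi-\tilde\xi$ decays exponentially there, again uniformly in $t_1$. Consequently $\int_0^{t_1}\langle u,\xi\rangle dt$ is bounded above independently of $t_1$. Together with eq.(\ref{lower}) this yields
\begin{equation}\label{main}
\Psi(z_+(t_1))+\frac1{\tau_+}\int_0^{t_1}\langle\psi(r)-\psi(z_+),r-z_+\rangle\,dt\le{\rm const}.
\end{equation}

The first term shows that $z_+$ is bounded. Hence so are $r=z_++\tau_+\dot z_+$ and $y=r+u$. The integrand is nonnegative, integrable and uniformly continuous, so it tends to zero. As $\psi$ is strictly increasing, $r-z_+=\tau_+\dot z_+\to0$. Therefore $r(t+\theta)-r(t)\to0$ for each fixed $\theta$. Every solution in the $\omega$-limit set of $(y,\dot y)$ thus has constant $r$, and hence constant $y$. In the original variables, $\dot h\to0$ and every limit point of $h$ satisfies $V(h)\in\ker\Lambda$.

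Let $\Pi$ be the orthogonal projection onto $\ker\Lambda$. Since $\Lambda$ is normal, $\Pi\Lambda=0$, and $\Pi(h+\dot h/a)$ is conserved by eq.(\ref{headway}). For two limit points $h',h''$, the difference $h'-h''$ is therefore orthogonal to $\ker\Lambda$. This gives $\langle h'-h'',V(h')-V(h'')\rangle=0$, whence $h'=h''$. We have proved that, under (A) and (B), every solution satisfies
\begin{equation}\label{limit}
h\to h^\infty,\quad \dot h\to0,\quad V(h^\infty)\in\ker\Lambda,\quad
\Pi h^\infty=\Pi\big(h(0)+\dot h(0)/a\big).
\end{equation}
By eq.(\ref{model}), also $\dot x_n\to\sum_jw_jV(h^\infty_{n+j})$.

For dissipative weights $\ker\Lambda$ consists of the constant vectors, so the limit is the homogeneous flow. Condition (B) holds with $f_*=f_N$ if $f_N$ is finite. If $f_N=\infty$, any $f_*>\max(K,\kappa)$ satisfies both (A) and (B).

Conversely, suppose that $f_N$ is finite and $V(h)-f_Nh$ is not strictly decreasing. There are two cases. If $V'(b)>f_N$ for some $b$, that flow has a growing mode. A solution which tends to it eventually lies in a local center-stable manifold of positive codimension, so the initial data of such solutions have measure zero. Otherwise $V'\equiv f_N$ on an interval. For $b$ inside this interval the equation is exactly linear near the homogeneous flow, and the imaginary root gives periodic headways. We arrive at the following condition.

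\begin{result}
Let the weights be dissipative and $\kappa\ge0$. Every solution of eq.(\ref{model}), for every $b$, tends to the homogeneous flow if and only if $f_N=\infty$ or $V(h)-f_Nh$ is strictly decreasing. At any $b$ with $V'(b)>f_N$, almost every solution fails to do so.
\end{result}

If all homogeneous flows are linearly stable and $\kappa\le K$, the weights are dissipative by the end of Section 2. For dissipative weights, linear stability of all homogeneous flows means $K<f_N$. Result 1 therefore gives the Kalman property.

\begin{result}
Let $\kappa\le K$ and let the weights be arbitrary, or let $\kappa\ge0$ be arbitrary and the weights dissipative. If the homogeneous flow is linearly stable for every $b$, then it is globally asymptotically stable for every $b$.
\end{result}

For $\kappa=0$ the argument can be condensed into a Lyapunov function, which also controls the transient. Assume (A) and (B) and use the scaled variables. Define $q$ by $2\dot q+q=u$, $q(0)=0$, and put $z=y+2\dot y-q+4Bq$. Eq.(\ref{scaled}) gives $2\dot z+z=r$, and hence $\dot y+\dot z=-\dot q-2Bq$. Let $\Phi(y)=\sum_n\int_0^{y_n}\varphi$ and $J=\frac12(B-B^{\sf T})$. Then
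\[
E=\Phi(y)+\Psi(z)+\tfrac12|q|^2+2\langle q,Bq\rangle
\]
satisfies
\[
\dot E=-2|\dot q+Jq|^2-2\big(\langle q,Bq\rangle-|Jq|^2\big)-\tfrac12\langle\psi(r)-\psi(z),r-z\rangle .
\]
For $\kappa=0$, condition (B) says $(\im\mu_k)^2\le\re\mu_k$. Hence $\langle q,Bq\rangle\ge|Jq|^2$ and $\dot E\le0$, so that
\begin{equation}\label{transient}
\Phi(y(t))\le\Phi(y(0))+\Psi\big(y(0)+2\dot y(0)\big)\qquad(t\ge0).
\end{equation}
For fixed $f_*$ this contains no constant depending on $N$. If $b>0$ and the right hand side is less than $\int_{-b}^0|\varphi|$, no headway ever vanishes.

\section{Next-Nearest-Neighbor Model}

Let us take $w_0=1-p$ and $w_1=p$ with $0\le p\le\frac12$. Eq.(\ref{lambda}) gives
\[
\lambda_k=(1-\cos\alpha_k)(1+2p\cos\alpha_k)-i\sin\alpha_k\,(1-2p+2p\cos\alpha_k).
\]
The weights are dissipative unless $p=\frac12$ and $N$ is even. For $\kappa=0$ the threshold in Result 1 is
\begin{equation}\label{fNp}
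f_N=a\min_{1\le k\le N-1}\frac{1+2p\cos\alpha_k}{(1+\cos\alpha_k)(1-2p+2p\cos\alpha_k)^2}.
\end{equation}
For the function (\ref{tanh}), all solutions tend to the homogeneous flow exactly when $f_N\ge1$, with equality included. Since $V'(2)=1$, this is also the exact condition on the single circuit $L=2N$, which is the one used for the hysteresis loops in Ref.\cite{sawada}. For the original OV model it reads $a\ge1+\cos(2\pi/N)$.

To remove the dependence on $N$, write $\zeta=e^{i\alpha_k}$. For $\lambda_k\ne0$,
\[
\frac1{\lambda_k}=\frac1{1-\zeta}+\frac p{1-p+p\zeta}.
\]
The first term has real part $\frac12$. The number $1-p+p\zeta$ lies in the disc with diameter $[0,1]$, so its inverse has real part at least $1$. By eq.(\ref{fk}),
\begin{equation}\label{bound}
f^{(k)}>\frac a2(1+2p)+\kappa .
\end{equation}
As $N\to\infty$ we have $\re\lambda_1\sim\frac12(1+2p)\alpha_1^2$ and $\im\lambda_1\sim-\alpha_1$. Hence $f^{(1)}$ tends to the right hand side of eq.(\ref{bound}), and Result 1 gives the global form of eq.(\ref{sawada}).

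\begin{result}
Let $0\le p<\frac12$ and $\kappa\ge0$. Every solution of the next-nearest-neighbor model, for every $N$ and $b$, tends to the homogeneous flow if and only if
\[
\max V'\le\frac a2(1+2p)+\kappa .
\]
\end{result}

The end point $p=\frac12$, which eq.(\ref{sawada}) admits, behaves differently when $N$ is even. Then $\lambda_{N/2}=0$, and $\ker\Lambda$ consists of the vectors of period two. Suppose that $V(h)-(a+\kappa)h$ is strictly decreasing. By eq.(\ref{bound}), conditions (A) and (B) hold with $f_*=a+\kappa$. Eq.(\ref{limit}) shows that every solution satisfies
\begin{equation}\label{alternate}
h_n\to b+(-1)^nd,\qquad d=\frac1N\sum_n(-1)^n\Big(h_n(0)+\frac{\dot h_n(0)}a\Big),
\end{equation}
and all velocities tend to $\frac12(V(b+d)+V(b-d))$. Unless $d=0$, long and short headways alternate forever.

For eq.(\ref{tanh}) and $b=2$, this velocity is $\tanh2\approx0.964$ for every $d$. The intermediate state observed in Ref.\cite{sawada} has headways $3.677$ and $0.323$ and velocity $0.964$, so it is locally the member $d=1.677$ of this family of steady flows. That observation was made in the unstable regime, to which the convergence statement (\ref{alternate}) does not apply.

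\section{Density Wave in a Linearly Stable Model}

We finally show that the bound $\kappa\le K$ in Result 2 cannot be raised. Fix any $a>0$ and $\kappa>K>0$, and scale as in Section 3 with $f_*=K$. The headways still obey eq.(\ref{scaled}), but now $\beta>1$. We keep $D$, $Q$ and $\Gamma$, and put
\[
M(s)=\frac{s(s+1)}{\beta s^2+2s+1}.
\]
The plan is to make finitely many harmonics neutral in a linear model. A weak nonlinearity will then sustain the wave while all the linear modes become stable.

First we need a wave form. We look for $\Omega>0$ and a real trigonometric polynomial $F(t)=\sum_{0<|j|\le m}F_je^{s_jt}$, $s_j=ij\Omega$, such that
\begin{itemize}
\item[(i)] $t=0$ is the only point of global minimum of $F$ in a period;
\item[(ii)] $\re\big(F_j/M(s_j)\big)>0$ for $j=1,\dots,m$.
\end{itemize}
Put $c=\beta^{-1/2}<1$. Because $\beta>1$, the factor $\beta s^2-2s+1$ has no real zero, and $Q>0$ on $[-c,c]$. Moreover $Q(c)=Q(-c)=Q_0$, where $Q_0=2-2/\beta$.

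Let $g$ be a triangular wave with rounded corners. Precisely, $g$ is smooth and odd, $g(\theta+4)=-g(\theta)$, $|g'|\le c$, $g(\theta)=c\theta$ on $[-1,1]$, and $g\ge c$ on $[1,3]$. For large $\ell$ define
\[
G(t)=\cosh\big(\ell g(t/\ell)\big),\qquad F^*=Q(d/dt)\,G .
\]
The function $G$ is even with period $4\ell$, and we set $\Omega=\pi/(2\ell)$. On $[-\ell,\ell]$ we have $F^*=Q_0\cosh ct$. On $[\ell,3\ell]$, with $g$ and $g'$ evaluated at $t/\ell$,
\[
F^*=\frac12\sum_\pm e^{\pm\ell g}\big(Q(\pm g')+O(1/\ell)\big),
\]
which tends to $+\infty$ uniformly as $\ell\to\infty$. Fix $\ell$ so large that $F^*>Q_0$ there. Then $t=0$ is the only global minimum of $F^*$ in a period, and it is nondegenerate.

The Fourier coefficients of $F^*$ are $Q(s_j)G_j$ with real $G_j=G_{-j}$. We take
\[
F_j=Q(s_j)\tilde G_j+\delta M(s_j)\qquad(0<|j|\le m),
\]
where $\delta>0$, $\tilde G_{\pm1}=G_{\pm1}+\gamma$, and $\tilde G_j=G_j$ otherwise. The real number $\gamma$ is fixed by $F'(0)=0$. This is possible because its coefficient in $F'(0)$ is $2\Omega^2(1+\beta\Omega^2)\ne0$. The ratio
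\[
Q(s_j)/M(s_j)=|\beta s_j^2+2s_j+1|^2/s_j
\]
is imaginary, so $\re(F_j/M(s_j))=\delta$ and (ii) holds. Choose $m$ large and then $\delta$ small. Then $\gamma$ is small, and $F$ is as close as we wish in $C^2$ to $F^*$ minus its mean. Since $F'(0)=0$ and the minimum of $F^*$ is nondegenerate, (i) follows.

Next we choose the nonlinearity. Put $H^0=-F$. Let $R$ be a smooth nondecreasing function which vanishes on $(-\infty,H^0(0)-\eta]$ and is positive beyond. By (i), the nonnegative function $R(H^0(t))$ concentrates at $t=0$ as $\eta\to0$. Its Fourier coefficients therefore satisfy $[R(H^0)]_j/[R(H^0)]_0\to1$ for $|j|\le m$. By (ii) we can fix $0<\eta<H^0(0)$ so that
\begin{equation}\label{rho}
\re\big(\rho_jM(s_j)\big)<0,\qquad \rho_j=\frac{[R(H^0)]_j}{H^0_j}\qquad(j=1,\dots,m).
\end{equation}

Now let $N=2m+1$ and $\varphi(y)=y-\epsilon R(y)$. We seek a solution
\[
y_n(t)=H(t+4\ell n/N),
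\]
where $H$ is real, has period $4\ell$, and has mean zero. Its $j$-th harmonic belongs to the spatial mode $j$ modulo $N$. Thus eq.(\ref{scaled}) is equivalent to
\begin{equation}\label{harmonic}
D(s_j,\mu_j)H_j=\epsilon\mu_j[R(H)]_j\qquad(j\ne0),
\end{equation}
where $\mu_0=0$, $\mu_{-j}=\bar\mu_j$ and $\mu_{j+N}=\mu_j$. We prescribe $H_j=H_j^0$ for $|j|\le m$. The unknowns are the eigenvalues $\mu_1,\dots,\mu_m$ and the part of $H$ with $|j|>m$, taken in the periodic Sobolev space $W^{2,2}$. The difference of the two sides of eq.(\ref{harmonic}) is a smooth map of these unknowns and $\epsilon$ into the real $L^2$ functions of mean zero.

At $\epsilon=0$ a solution is $H=H^0$ with $\mu_j=\Gamma(j\Omega)$ for $|j|\le m$. For these $j$ the roots of $D(\cdot,\mu_j)$ are $s_j$ and $-(1+s_j)/(1+\beta s_j)$, and the latter has negative real part. The derivative of the map with respect to the unknowns is diagonal at this solution. For $1\le j\le m$ it multiplies the variation of $\mu_j$ by $(1+\beta s_j)H_j^0\ne0$. For $|j|>m$ it multiplies the variation of $H_j$ by $D(s_j,\mu_j)$. This factor is asymptotic to $-j^2\Omega^2$. It never vanishes, because the only imaginary root of $D(\cdot,\mu_j)$ is $s_k$ with $k\equiv j$ and $|k|\le m$. The derivative is therefore an isomorphism, and the implicit function theorem solves eq.(\ref{harmonic}) for small $\epsilon$.

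For $j$ a multiple of $N$ we have $H_j=0$, so $\sum_ny_n=0$ as required. The wave is not constant, since its first $m$ harmonics are those of $H^0$.

It remains to check linear stability. For $1\le j\le m$, eq.(\ref{harmonic}) gives $D(s_j,\mu_j)=\epsilon\mu_j\rho_j+O(\epsilon^2)$. At $\epsilon=0$ we have $-\mu_j/\partial_sD(s_j,\mu_j)=M(s_j)$. The root of $D(\cdot,\mu_j)$ near $s_j$ is therefore
\[
s=s_j+\epsilon\rho_jM(s_j)+O(\epsilon^2).
\]
By eq.(\ref{rho}) it has negative real part for small $\epsilon>0$. The other root stays in the left half plane, and the modes $-j$ follow by conjugation. All modes are thus stable at the slope $K$, and by eq.(\ref{hurwitz}) at every slope in $(0,K]$.

These data come from a model of the form (\ref{model}). The weights $w_0,\dots,w_{N-1}$ are determined by
\[
\sum_jw_j=1,\qquad \sum_jw_je^{ij\alpha_k}=\frac{a\mu_k}{K(1-e^{i\alpha_k})}\quad(k\ne0).
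\]
They are real, and for fixed $\beta$ they are all positive if $a/K$ is small. For small $\epsilon$ we have $0<\varphi'\le1$ near the range of $H$, and $\varphi'(0)=1$. Modify $\varphi$ away from this range so that it is smooth and bounded, with $0<\varphi'\le1$ on $\mathbb R$. Then $V(h)=V_0+K\varphi(h-b)$ has maximal slope $K$. With $b$ and $V_0$ large, all headways of the wave and the corresponding periodic velocities are positive. Together with Result 2 this proves the following.

\begin{result}
Fix $a>0$, $K>0$ and $\kappa\ge0$. Linear stability for every $b$ implies global stability, for all $N$, all weights and all $V$ with $\max V'=K$, if and only if $\kappa\le K$. For each $\kappa>K$ there is a model (\ref{model}) whose homogeneous flows are all linearly stable and which has a nonconstant periodic traveling wave with positive headways.
\end{result}

\section{Summary and Discussion}

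The linear stability condition of the generalized OV model, imposed at the steepest point of $V$, has been shown to control disturbances of any size. For dissipative weights we obtained a necessary and sufficient condition for each number of cars, including the marginal case. For the next-nearest-neighbor model with $p<\frac12$ on all circuits, it is $\max V'\le\frac a2(1+2p)+\kappa$. At $p=\frac12$ with even $N$, the limit in the stable regime is instead an alternating flow, given explicitly by the initial data.

For arbitrary weights, the passage from linear to global stability is valid precisely for $\kappa\le\max V'$. Beyond this value a linear analysis can miss a permanent wave. The weights in such an example are necessarily not dissipative, and we make no claim that the wave is stable.

Some questions are not covered by our argument. When some densities are unstable, it does not locate the boundary of the metastable region among the other densities. It also uses one function $V$ and one set of weights. The model $U(h_n)+W(h_{n+1})$ of Ref.\cite{sawada} with non-proportional $U'$ and $W'$, and models with separate weights for the velocity differences, are left open.

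\end{document}
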